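\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euD}{\mathfrak D}
\newcommand{\euA}{\mathfrak A}
\newcommand{\euB}{\mathfrak B}
\newcommand{\euH}{\mathfrak H}
\newcommand{\euM}{\mathfrak M}
\newcommand{\eug}{\mathfrak g}
\newcommand{\euu}{\mathfrak u}
\newcommand{\caG}{\mathcal G}
\newcommand{\caH}{\mathcal H}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfF}{\mathbf F}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Layers of $p$-adic Lie towers]{Layers of $p$-adic Lie towers and their Hopf-Galois module structure}
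\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11S15, Secondary 11R33, 11S20, 14L05, 16T05}
\keywords{Associated order, Hopf-Galois structure, Sen operator, formal group, field of norms}

\begin{abstract}
The ideals of a wildly ramified extension of $p$-adic fields are well
understood as Hopf-Galois modules in degree $p$, and in higher degree when
the extension comes with a scaffold or a one-dimensional formal group. This
paper treats the layers $K_{n+k}/K_n$ of an arbitrary tower, normal or not,
in a totally ramified $p$-adic Lie extension. For fixed $k$, every ideal is
free over its associated order up to a quotient whose length is bounded
independently of $n$. To the same accuracy, the associated order is the Hopf
order of a one-dimensional formal group determined by the Sen operator.
Moreover the exact module structure stabilizes, and its limit is the
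Hopf-Galois module structure of a purely inseparable extension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $E/F$ be a totally ramified extension of local fields whose degree is a
power of the residue characteristic $p$. Suppose that it is Hopf-Galois for a
Hopf algebra $\caH$, for instance the group algebra of its Galois group. An
integral normal basis theorem for $E/F$ should answer two questions. What is
the associated order
$$\euA(h)=\{\xi\in\caH:\xi\euP_E^h\subseteq\euP_E^h\}$$
of the ideal $\euP_E^h$? How far is $\euP_E^h$ from being free over it?

In degree $p$ the answers are known. The cyclic case goes back to Bertrandias
and Ferton \cite{BF}. Elder \cite{Elder} showed that every ramified extension
of degree $p$, apart from the {\em atypical} ones $F(\sqrt[p]{\pi_F})$, has
an equation of Artin-Schreier type and a scaffold, so that the criteria of
\cite{BCE} apply. Gil-Mu\~noz \cite{Gil} has recently settled the remaining
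cases over $p$-adic fields, for $p$ odd.

In higher degree the positive results start from an extension of a special
shape. Leopoldt \cite{Leo} treated abelian extensions of the rationals.
Taylor \cite{Taylor} proved that in a Lubin-Tate tower the valuation ring of
$K_{n+k}$ is free over its associated order in $K_n[\Gal(K_{n+k}/K_n)]$ when
$k\leq n$, and that this order is the Hopf order given by the formal group.
See \cite{CM,CL} for extensions of this result. Bondarko \cite{Bon00,Bon02}
studied semistable extensions, which in the abelian case again come from
one-dimensional formal groups, and Keating \cite{Keating} showed that these
are the extensions with a Galois scaffold. Where freeness is not known, few
associated orders have been computed; see \cite{Byott,BLP}.

Many of the wild extensions met in arithmetic are cut out by a $p$-adic
Galois representation, such as the Tate module of an abelian variety. They
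come with no defining equation and no one-dimensional formal group. The
purpose of this paper is to prove a form of Taylor's theorem for all of them.
Let $L/K$ be a totally ramified $p$-adic Lie extension in characteristic $0$.
Any infinite subextension, normal or not, is the union of a tower of fields
$K_n$, defined in \S\ref{towers}. For $n$ large the layer $K_{n+k}/K_n$ has a
natural Hopf-Galois structure, which is the classical one if the tower is
normal. Fix $k$. We prove the following for every ideal of $K_{n+k}$.
\begin{enumerate}
\item The ideal contains a free module over its associated order, with a
quotient of length bounded independently of $n$ (Theorem \ref{bounded}).
\item After extension of scalars, and up to a bounded power of $\pi_{K_n}$,
the associated order is the Hopf order dual to $\caG[p^k]$. Here $\caG$ is a
one-dimensional formal group that is read off from the Sen operator of $L/K$
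(Theorems \ref{main} and \ref{bounded}).
\item Whether the ideal is free, and how many generators it needs, does not
depend on $n$ once $n$ is large. The answers are those for a Hopf-Galois
structure on a purely inseparable extension (Theorem \ref{stable}).
\end{enumerate}
The errors are measured in the valuation of $K_n$, whose ramification index
grows exponentially. When the residue field is finite, (1) says that an
integral normal basis exists up to a finite group of bounded order. That
group cannot always be made trivial, and for general extensions of degree
$p^2$ no such bound holds (Remarks \ref{notfree} and \ref{unbounded}).

The object we study is $\euO_E\otimes_{\euO_F}\euO_E$, viewed as a ring of
functions on the embeddings of $E$. Its use for associated orders is due to
Bondarko \cite{Bon00}. We show that in a normal tower these rings converge to
the coordinate rings of a $p$-divisible group, which we identify using the
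theorems of Sen, Fontaine and Scholze-Weinstein. The non-normal case is then
deduced. Finally, the congruence between norms and powers that underlies the
field of norms \cite{Win} gives the rate of convergence and the stability.

\subsection{Summary of notation}
The prime $p$ is arbitrary. The field $K$ is complete for a discrete
valuation, of characteristic $0$, with perfect residue field $\kappa$ of
characteristic $p$. Let $Q\subseteq K$ be the fraction field of the Witt
vectors of $\kappa$, and let $e=[K:Q]$. Let $C$ be the completion of an
algebraic closure $\bar K$, with valuation $v$ normalized by $v(p)=1$. For
real $r$, the symbol $p^r$ in front of a module, or as a modulus, means
$\{x:v(x)\geq r\}$. For a field $F$ we use $\euO_F$, $\euP_F$, $\pi_F$, $v_F$
with their usual meanings. We write $G_F$ for the absolute Galois group,
$G_F^u$ for its upper ramification groups, and $\euD$ for the different. Fix
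primitive $p^m$th roots of unity $\zeta_m$ with $\zeta_{m+1}^p=\zeta_m$. Put
$Q_m=Q(\zeta_m)$, and let $\chi$ be the cyclotomic character.

A {\em lattice} in $C^D$ is the $\euO_C$-span of a basis. Let $\vol\Lambda$
be the valuation of the determinant of a basis of $\Lambda$. Let
$\dist(\Lambda,\Lambda')$ be the least $r$ with
$p^r\Lambda\subseteq\Lambda'$ and $p^r\Lambda'\subseteq\Lambda$. By
elementary divisors, for $r\geq0$,
\begin{equation}\label{dist}
\Lambda\subseteq p^{-r}\Lambda'\quad\Longrightarrow\quad
\dist(\Lambda,\Lambda')\leq Dr+|\vol\Lambda-\vol\Lambda'|.
\end{equation}
The index $n$ is always large in terms of $k$. Constants never depend on $n$,
and $o(1)$ refers to $n\to\infty$.

\section{Lie towers \& formal groups}\label{towers}

Let $\rho$ be a continuous representation of $G_K$ by matrices over $\bQ_p$,
with image $G=\Gal(L/K)$ and Lie algebra $\eug$. Every $p$-adic Lie extension
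arises in this way, as compact $p$-adic Lie groups are linear \cite{DDMS}. We
assume that $L/K$ is totally ramified. This is automatic when $\kappa$ is
algebraically closed. Let $U\subset G$ be any closed subgroup of codimension
$d\geq1$, with Lie algebra $\euu$. Choose a $G$-stable $\bZ_p$-lattice
$\eug_0\subset\eug$. For large $n$, $G_n=\exp(p^n\eug_0)$ is an open normal
subgroup of $G$. Put
$$L_n=L^{G_n},\qquad K_n=L^{UG_n},\qquad T=\eug_0/(\eug_0\cap\euu),\qquad
\Gamma_k=T/p^kT,$$
and let $q=p^d$, $N=q^k$. For large $n$ we have
$U\cap G_n=\exp(p^n(\eug_0\cap\euu))$. So by the Campbell-Hausdorff formula,
$X\mapsto\exp(p^nX)$ induces an isomorphism
\begin{equation}\label{layer}
\Gamma_k\cong G_n/(U\cap G_n)G_{n+k}=\Gal(K_{n+k}L_n/L_n),
\qquad \gamma\mapsto\sigma_\gamma .
\end{equation}
The $\sigma_\gamma$ restrict to the $N$ distinct $K_n$-embeddings of
$K_{n+k}$. For $x\in K_{n+k}$ define $f_x(\gamma)=\sigma_\gamma(x)$. Then
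$a\otimes x\mapsto af_x$ identifies
$$\Lambda_{n,k}=\euO_C\otimes_{\euO_{K_n}}\euO_{K_{n+k}}$$
with a lattice in the ring of functions $\Map(\Gamma_k,C)$.

Two theorems supply the formal group. By Sen \cite{Sen80} there are an integer
$m$, an invertible matrix $P$ over $C$, and a matrix $\theta$ over
$K(\zeta_m)$ with
\begin{equation}\label{sen}
\rho(s)\,s(P)=P\exp(\log\chi(s)\cdot\theta)\qquad(s\in G_{K(\zeta_m)}).
\end{equation}
The {\em Sen operator} $\Theta=P\theta P^{-1}$ lies in $\eug\otimes C$, and in
the $C$-span of no proper subspace of $\eug$ \cite[Theorem 11]{Sen80}.

By Scholze and Weinstein \cite[Theorem B]{SW}, $p$-divisible groups over
$\euO_C$ are equivalent to pairs $(T,W)$, where $T$ is a free $\bZ_p$-module
of finite rank and $W$ is a subspace of $T\otimes C$. The same holds over any
complete algebraically closed extension of $C$. Here $T$ is the Tate module
and $W$ is the Lie algebra, with Tate twists trivialized by $(\zeta_m)$. The
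annihilator of $W$ is the kernel of the $C$-linear extension of the
Hodge-Tate map $T^*\to\omega$, where $\omega$ is the cotangent module. This
map sends a character of the group to its differential.

Let $W\subset T\otimes C$ be the line spanned by the image of $\Theta$, and
let $\caG$ be the group attached to $(T,W)$. It is connected, because $W$
lies in no proper rational subspace. So $\caG$ is a formal group of dimension
one and height $d$. Let $A_k\subset\Map(\Gamma_k,C)$ be the coordinate ring
of $\caG[p^k]$.

\begin{theorem}\label{main}
For every $k\geq1$ there is an integer $c$ such that, for all large $n$,
$$\pi_{K_n}^{c}A_k\subseteq\Lambda_{n,k}\subseteq\pi_{K_n}^{-c}A_k .$$
\end{theorem}

\begin{remark}
If $d=1$, as for a $\bZ_p$-extension, then $\caG=\mu_{p^\infty}$. For a
Lubin-Tate tower with its usual filtration, $\caG$ is the Lubin-Tate group.
For the division fields of an elliptic curve with open image of inertia,
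$\caG$ has height $4$. For a non-normal example, let $U$ be the stabilizer of
a vector with open orbit in the Tate module of an abelian variety of
dimension $g$. The tower is then generated by one compatible sequence of
torsion points, and $\caG$ has height $2g$ but still dimension one.
\end{remark}

We prove Theorem \ref{main} in six steps, after recording some formal
properties. Regard functions on $\Gamma_k$ as functions on $\Gamma_{k+1}$
through the projection. Let $\iota:\Gamma_k\to\Gamma_{k+1}$ be multiplication
by $p$. Then
\begin{equation}\label{subquot}
\iota^*\Lambda_{n,k+1}=\Lambda_{n+1,k},\qquad
\Lambda_{n,k+1}\cap\Map(\Gamma_k,C)=\Lambda_{n,k}.
\end{equation}
The first equality holds by definition. The second holds because
$\euO_{K_{n+k}}$ is a direct summand of $\euO_{K_{n+k+1}}$. If $\varpi$ is a
prime element of $K_{n+k}$ and $u=f_\varpi-\varpi$, then
$\Lambda_{n,k}=\euO_C[u]$ and
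\begin{equation}\label{vol}
\frac2N\vol\Lambda_{n,k}=v(\euD_{K_{n+k}/K_n})=\sum_{\gamma\neq0}v(u(\gamma)).
\end{equation}
The rings $A_k$ satisfy the analogue of \eqref{subquot}. If $z$ is a
coordinate on $\caG$, then $A_k=\euO_C[z]$. Weierstrass preparation for
$[p^k](z)$ gives
\begin{equation}\label{volA}
\frac2N\vol A_k=k=\sum_{\gamma\neq0}v(z(\gamma)),\qquad
0<v(z(\gamma))\leq1\quad(\gamma\neq0).
\end{equation}

\subsection{Ramification}

\begin{lemma}\label{ram}
\begin{enumerate}
\item[(a)] $v(\euD_{K_n/K})=n+O(1)$.
\item[(b)] There is an $\epsilon>0$, depending on $k$, such that
$v(\sigma x-x)\geq\epsilon$ for all $\sigma\in G_n$ and $x\in\euO_{L_{n+k}}$.
\item[(c)] $v(\euD_{L_n(\zeta_m)/L_n})=O(p^{m-n})$, uniformly for
$1\leq m\leq n$.
\item[(d)] There is an integer $c\geq0$ such that $G_Q^{n+c}$ fixes
$L_n(\zeta_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Sen's theorem \cite{Sen72}, $G^{ne+c}\subseteq G_n\subseteq G^{ne-c}$ for
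some constant $c$. For any finite extension $F'/F$, the conductor-discriminant
formula \cite[VI]{Serre} gives
\begin{equation}\label{different}
v_F(\euD_{F'/F})=\int_{-1}^\infty
\Big(1-\frac1{[F':F'\cap\bar K^{G_F^t}]}\Big)dt.
\end{equation}
For $K_n/K$ the integrand is $0$ when $t\geq ne+c$, and it is
$1-O(q^{t/e-n})$ otherwise. This proves (a).

Let $\psi$ denote the Herbrand function. The lower ramification number of
$\sigma\in G_n$ on $L_{n+k}$ is at least
$\psi_{L_{n+k}/K}(ne-c)\geq[G:G^{ne-c-1}G_{n+k}]$. This is at least a fixed
positive fraction of $[L_{n+k}:K]$, which proves (b).

Recall that $\chi(G_Q^m)=1+p^m\bZ_p$ and
$G_Q^m\cap G_K=G_K^{\psi_{K/Q}(m)}$, where
$em-O(1)\leq\psi_{K/Q}(m)\leq em$. As $G_Q^m\subseteq G_K$ for large $m$,
this gives (d). It also shows that $G_K^{em}$ fixes $\zeta_m$. Hence so does
$G_{L_n}^t$ for
$$t=\psi_{L_n/K}(em)\leq\int_0^{em}[G:G^w]\,dw=O(p^{m\dim G}).$$
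By \eqref{different}, $v_{L_n}(\euD_{L_n(\zeta_m)/L_n})\leq t+1$. Dividing by
$v_{L_n}(p)$ gives (c).
\end{proof}

\subsection{Galois-stable lattices}
Let $G_Q$ act on $C^D$ coordinatewise. For a stable lattice $\Lambda$ and a
finite extension $F/Q$, let $\Lambda[F]$ be the $\euO_C$-span of
$\Lambda\cap F^D$. If $F'/F$ is finite and Galois, then
\begin{equation}\label{trace}
\euD_{F'/F}\,\Lambda[F']\subseteq\Lambda[F].
\end{equation}
Indeed $y=\sum_ia_i^*\Tr_{F'/F}(a_iy)$, where $(a_i)$ is an $\euO_F$-basis of
$\euO_{F'}$ and $(a_i^*)$ is the dual basis of $\euD_{F'/F}^{-1}$.

Put $\eta_m=\zeta_m-1$. The point of the next lemma is that its constant does
not depend on the lattice. The estimate for $\tau-1$ in the proof is of the
kind used in \cite{CC}. A related refinement of the Ax-Sen-Tate theorem is in
\cite{LeB}.

\begin{lemma}\label{lattices}
For each $D$ there is a $c$ such that
$\eta_m^c\Lambda\subseteq\Lambda[Q_m]$ for all $m\geq1$ and all $G_Q$-stable
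lattices $\Lambda\subset C^D$.
\end{lemma}
\begin{proof}
We first prove the following by induction on $D$, the case $D=0$ being empty.
\begin{itemize}
\item[$(*)$] There is a $c$ such that, for $m\geq2$ and every Galois-stable
$\euO_{Q_m}$-lattice $\euM\subset Q_m^D$, the span of $\euM\cap Q_{m-1}^D$
contains $\eta_m^c\euM$.
\end{itemize}
Fix $t\geq2$ with $p^{t-2}\geq D$, and put $l=m-t-1$. Bounded $m$ are covered
by \eqref{trace}, so we assume $l\geq1$. Then $\eta_l$ is a unit times
$\eta_m^{p^{t+1}}$.

Let $\euM'\subset Q_m^{D-1}$ be the kernel of the last coordinate on $\euM$,
and let $I$ be its image. Applying the inductive hypothesis $t+1$ times gives
a $c'$, depending only on $D$, such that the span $\euM''$ of
$\euM'\cap Q_l^{D-1}$ contains $\eta_l^{c'}\euM'$. Choose $a\in I\cap Q_l$
with $\eta_lI\subseteq a\euO_{Q_m}$, and choose $w\in Q_m^{D-1}$ with
$(aw,a)\in\euM$. The lattice $\Pi=a^{-1}\eta_l^{-c'}\euM''$ is stable and has
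a basis in $Q_l^{D-1}$. For every automorphism $\tau$ we have
$(a\,\tau w,a)\in\euM$, since $\tau a/a$ is a unit. Hence $(\tau-1)w\in\Pi$.

Take $\tau=\tau_0^{p^{t-2}}$ with $\chi(\tau_0)=1+p^2$, so that
$v(\chi(\tau)-1)=t$. The element $\tau_0$ acts unipotently on the reduction of
$\Pi\cap Q_l^{D-1}$ modulo $\eta_l$. So $\tau$ fixes our basis of $\Pi$ modulo
$\eta_l\Pi$. Also $\tau x/x\equiv1\bmod\eta_{m-1}^{p^t-1}$ for all
$x\in Q_{m-1}^\times$, because this holds for $x=\eta_{m-1}$. Let $v_\Pi(y)$
be the largest $i$ with $y\in\eta_m^i\Pi$. Since $p(p^t-1)>p^t$,
\begin{equation}\label{small}
v_\Pi(\tau y-y)>v_\Pi(y)+p^t\qquad(0\neq y\in Q_{m-1}^{D-1}).
\end{equation}
Write $w=\sum_{i=0}^{p-1}\zeta_m^iw_i$ with $w_i\in Q_{m-1}^{D-1}$. The
$\zeta_m^i$ form an integral basis of $Q_m/Q_{m-1}$, so $(\tau-1)w\in\Pi$
implies
$$\zeta_m^{i(\chi(\tau)-1)}\tau w_i-w_i\in\Pi\qquad(0\leq i<p).$$
For $i\neq0$, $\zeta_m^{i(\chi(\tau)-1)}-1$ is a unit times $\eta_m^{p^t}$.
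With \eqref{small} this gives $v_\Pi(w_i)\geq-p^t$. Thus
$\eta_l(w-w_0)\in\Pi$, and therefore
$\eta_l^{c'+1}(aw_0,a)\in\euM\cap Q_{m-1}^D$. This vector and $\euM''$ span a
lattice that contains $\eta_l^{2c'+2}\euM$. This proves $(*)$.

Now let $\Lambda$ be as in the statement. As $\bar K$ is dense in $C$, we have
$\Lambda=\Lambda[F]$ for some finite Galois extension $F/Q$. By Tate
\cite[\S3.2]{Tate}, $v(\euD_{FQ_j/Q_j})\to0$. So
$\dist(\Lambda[Q_j],\Lambda)\to0$ by \eqref{trace}. By $(*)$,
$\eta_i^c\Lambda[Q_i]\subseteq\Lambda[Q_{i-1}]$ for $i\geq2$. Since
$\sum_{i>m}v(\eta_i)\leq v(\eta_m)$, the lemma holds with constant $c+1$.
\end{proof}

\subsection{The limit in a normal tower}
In this subsection and the next we assume $U=1$, so that $K_n=L_n$ and
$T=\eug_0$. Let $\Delta f(\gamma,\gamma')=f(\gamma+\gamma')$.

\begin{lemma}\label{comult}
$\Delta\Lambda_{n,k}\subseteq p^{-r_n}\Lambda_{n,k}\otimes\Lambda_{n,k}$,
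where $r_n=O(p^{-n/2})$.
\end{lemma}
\begin{proof}
Let $K'$ be the fixed field of the kernel of the adjoint action on $\Gamma_k$.
It does not depend on $n$, and it lies in $L_n$. For $s\in G_{K'}$ we have
$s(f_x(\gamma))=f_{sx}(\gamma)$. So $\Lambda_{n,k}$ is a $G_{K'}$-stable
lattice in $C\otimes_{K'}V$, where $V=\Map(\Gamma_k,K')$.

The space $C\otimes_QV$ is the direct sum of the $G_Q$-conjugates of
$C\otimes_{K'}V$. The sum of the conjugates of $\Lambda_{n,k}$ is a
$G_Q$-stable lattice $\Lambda$ in it. Apply Lemma \ref{lattices} with
$m=\lfloor n/2\rfloor$, and then \eqref{trace} and Lemma \ref{ram}(c) to
$L_n(\zeta_m)/L_n$. We get $p^r\Lambda\subseteq\Lambda[L_n]$ with
$r=O(p^{-n/2})$. Projecting to $C\otimes_{K'}V$, we find $L_n$-valued
functions $e_1,\ldots,e_N\in\Lambda_{n,k}$ whose span contains
$p^r\Lambda_{n,k}$.

For $x\in\euO_{L_{n+k}}$ write $f_x=\sum a_ie_i$. Then $a_i\in L_{n+k}$ and
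$v(a_i)\geq-r$. Since $f_x(\gamma+\gamma')=\sigma_\gamma(f_x(\gamma'))$, we
have $\Delta f_x=\sum f_{a_i}\otimes e_i$. So we may take
$r_n=r+v(\pi_{L_n})$.
\end{proof}

Let $C'\supseteq C$ be algebraically closed and spherically complete, with
value group $\mathbb R$. Every ultrametric norm on a finite-dimensional
$C'$-space has an orthonormal basis. So over $C'$ lattices are the same as
norms, and they form a complete metric space under $\dist$.

\begin{lemma}\label{limit}
The lattices $\euO_{C'}\otimes\Lambda_{n,k}$ converge to the coordinate ring of
$\caG'[p^k]$, where $\caG'$ is a $p$-divisible group of dimension one over
$\euO_{C'}$ with Tate module $T$.
\end{lemma}
\begin{proof}
Let $f\in\Lambda_{n+1,k}$. By \eqref{subquot}, $f=\iota^*g$ with
$g\in\Lambda_{n,k+1}$. As a function on $\Gamma_{k+1}$, $f$ is
$\gamma\mapsto g(p\gamma)$. This is obtained from $g$ by $p-1$
comultiplications followed by multiplication. So Lemma \ref{comult} for $k+1$,
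together with \eqref{subquot}, gives
$$\Lambda_{n+1,k}\subseteq p^{-pr_n}\Lambda_{n,k}.$$
In particular $\vol\Lambda_{n+1,k}\geq\vol\Lambda_{n,k}-Npr_n$. The volumes
are bounded, by \eqref{vol} and Lemma \ref{ram}(a), and $\sum r_n$ converges.
Hence $\sum_n|\vol\Lambda_{n+1,k}-\vol\Lambda_{n,k}|$ converges. By
\eqref{dist} the lattices form a Cauchy sequence. Call the limit $A_k'$.

The limit is a ring of $\euO_{C'}$-valued functions, and
$\Delta A'_k\subseteq A'_k\otimes A'_k$ by Lemma \ref{comult}. Inversion on
$\Gamma_k$ is multiplication by $p^k-1$, so it also preserves $A'_k$. Thus
$\caG'_k=\mathrm{Spec}\,A'_k$ is a finite flat group scheme. The equalities
\eqref{subquot} pass to the limit. The first says that $\iota$ is a closed
immersion $\caG'_k\to\caG'_{k+1}$. The second says that the quotient is
$\caG'_1$. Multiplication by $p^k$ on $\caG'_{k+1}$ is this quotient map
followed by a closed immersion, so its kernel is $\caG'_k$. Hence the
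$\caG'_k$ form a $p$-divisible group $\caG'$.

Let $I_n\subset\Lambda_{n,1}$ and $I\subset A'_1$ be the ideals of functions
that vanish at $0$. Since $I_n=u\Lambda_{n,1}$, \eqref{vol} gives
$\vol I_n^2-\vol I_n=v(\euD_{L_{n+1}/L_n})$. These numbers converge to
$\vol I^2-\vol I$, which is $\dim\caG'$ because $I/I^2=\omega/p\omega$. By
Lemma \ref{ram}(a) their limit is $1$.
\end{proof}

\subsection{Identifying the limit}
In this subsection constants are independent of $k$ as well as of $n$. We
write $a\approx b$ if $v(a-b)$ is bounded below by such a constant. We use the
Ax-Sen-Tate theorem \cite{Ax}: if $M/Q$ is algebraic and $y\in C$ satisfies
$v(sy-y)\geq r$ for all $s\in G_M$, then $v(y-y_0)\geq r-2$ for some
$y_0\in M$. The next lemma is a quantitative form of Tate's theorem that
$C(1)$ has no invariants, and it follows his method \cite[\S3]{Tate}.

\begin{lemma}\label{twist}
Let $M=L_n(\zeta_n)$ and $y\in C$. If $\chi(s)s(y)\approx y$ for all
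$s\in G_M$, then $p^ny\approx0$.
\end{lemma}
\begin{proof}
Take $m=n+c\geq2$ as in Lemma \ref{ram}(d), and replace $M$ by $M(\zeta_m)$.
This field is still fixed by $G_Q^m$. So $\chi(G_M)=1+p^m\bZ_p$, and
$v(\euD_{M/Q})\leq m+1$ by \eqref{different}. Since
$v(\euD_{Q_m/Q})\geq m-1$, we get $v(\euD_{M/Q_m})\leq2$. For $j\geq m$ we have
$M(\zeta_j)=M\otimes_{Q_m}Q_j$, and the dual basis formula used for
\eqref{trace} shows that
$$p^2\euO_{M(\zeta_j)}\subseteq\bigoplus_{0\leq a<p^{j-m}}\euO_M\zeta_j^a .$$

By Ax-Sen-Tate we may assume $y\in M(\zeta_j)$ for some $j$. Write
$y=y_m+\cdots+y_j$, where $y_m\in M$ and, for $i>m$, $y_i$ collects the terms
in which $\zeta_j^a$ has order $p^i$. The projections $y\mapsto y_i$ commute
with $G_M$ and lower valuations by at most $2$. So each $y_i$ satisfies the
hypothesis. For $i>m$ take $s$ with $\chi(s)=1+p^{i-1}$. Then $\chi(s)s-1$
multiplies each root of unity of order $p^i$ by an element of $M$ of valuation
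$1/(p-1)$, and so $y_i\approx0$. Taking $\chi(s)=1+p^m$ gives
$p^my_m\approx0$.
\end{proof}

\begin{lemma}\label{normal}
If $U=1$, then $\dist(\Lambda_{n,k},A_k)\to0$ for every $k$.
\end{lemma}
\begin{proof}
Let $W'\subset T\otimes C'$ be the line attached to $\caG'$. By \cite{SW} and
Lemma \ref{limit}, it suffices to show that $\Theta\in W'$.

Let $\Omega=\Omega_{\euO_{\bar K}/\euO_Q}$. By Fontaine \cite[\S1]{Fontaine},
$d\zeta_m/\zeta_m\mapsto p^{-m}$ defines an isomorphism
$\Omega\cong C/p^{-1/(p-1)}\euO_C$, under which $s\in G_Q$ acts as $\chi(s)s$.
For $x\in\bar K^\times$, choose $x_0\in xp^{\bZ}$ with $0\leq v(x_0)\leq2$. The
form $(p^2/x_0)\,dx_0$ does not depend on this choice, and it defines a
homomorphism $\bar K^\times\to\Omega$. Let $p^2\ell(x)\in C$ be a
representative of this form. Then
$$\ell(xy)\approx\ell(x)+\ell(y),\qquad \ell(\zeta_m^a)\approx ap^{-m},\qquad
\ell(sx)\approx\chi(s)s(\ell(x)).$$

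Fix a basis $\lambda_1,\ldots,\lambda_d$ of $T^*$, and extend each $\lambda_i$
to a $\bQ_p$-rational linear form on all matrices. Put $F'=L_n(\zeta_k)$ and
$E'=L_{n+k}(\zeta_k)$. For large $n$ we have $L\cap K(\zeta_k)\subseteq L_n$,
so $\Gal(E'/F')=\Gamma_k$. By Kummer theory there are $\alpha_i\in E'$, with
$0\leq v(\alpha_i)<1$, such that
$$s\alpha_i/\alpha_i=\zeta_k^{\lambda_i(X_s)},\qquad
X_s=p^{-n}\log\rho(s)\qquad(s\in G_{F'}).$$
We compare $\ell(\alpha_i)$ first with $\Theta$ and then with $W'$.

Let $M=L_n(\zeta_n)$ with $n\geq k$, and let $s\in G_M$. Write $O(p^j)$ for a
matrix whose entries have valuation at least $j$ minus a constant. Expanding
\eqref{sen} gives
$$(sP-P)P^{-1}=-p^nX_s+(\chi(s)-1)\Theta+O(p^{2n}).$$
By Ax-Sen-Tate there is a matrix $P_n$ over $M$ with $P=P_n+O(p^n)$. Put
$\Theta_n=P_n\theta P_n^{-1}$ and $Z=p^{-n}(P-P_n)P_n^{-1}$. Then $\Theta_n$
has entries in $M$, $\Theta_n=\Theta+O(p^n)$, $Z=O(1)$, and
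$$\chi(s)sZ-Z=-X_s+p^{-n}(\chi(s)-1)\Theta_n+O(p^n).$$
On the other hand,
$\chi(s)s(\ell(\alpha_i))-\ell(\alpha_i)\approx p^{-k}\lambda_i(X_s)$. So Lemma
\ref{twist} applies to
$y=\ell(\alpha_i)+p^{-k}\lambda_i(Z)-p^{-n-k}\lambda_i(\Theta_n)$, and it gives
\begin{equation}\label{kummer-sen}
p^n\ell(\alpha_i)\approx p^{-k}\lambda_i(\Theta).
\end{equation}

Now suppose that $\mu=\sum\mu_i\lambda_i$, with $\mu_i\in\euO_{C'}$,
annihilates $W'$. Let $\psi_i(\gamma)=\zeta_k^{\lambda_i(\gamma)}$, and let
$I\subset A'_k$ be the ideal of functions that vanish at $0$. Modulo $p^k$, the
Hodge-Tate map sends $\lambda_i$ to the class of $\psi_i-1$ in
$I/I^2=\omega/p^k\omega$. Hence $\sum\mu_i(\psi_i-1)\in I^2$. Let $J$ be the
corresponding ideal of $\euO_{C'}\otimes_{\euO_{F'}}\euO_{E'}$. This ring
contains $\Lambda_{n,k}$, so $pI^2\subseteq J^2$ for large $n$ by Lemma
\ref{limit}. We have
$$p(\psi_i-1)=(p/\alpha_i)(1\otimes\alpha_i-\alpha_i\otimes1),\qquad
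J/J^2=\euO_{C'}\otimes_{\euO_{E'}}\Omega_{\euO_{E'}/\euO_{F'}}.$$
So $\sum\mu_i(p/\alpha_i)\,d\alpha_i$ vanishes as a differential relative to
$\euO_{F'}$. As an element of $\euO_{C'}\otimes\Omega$ it is therefore killed
by $\euD_{F'/Q}$. Since $F'\subseteq M$, Lemma \ref{ram}(d) and
\eqref{different} give $v(\euD_{F'/Q})\leq n+c+1$. Thus
$p^n\sum\mu_i\ell(\alpha_i)\approx0$. By \eqref{kummer-sen},
$p^{-k}\mu(\Theta)\approx0$. As $k$ is arbitrary, $\mu(\Theta)=0$.
\end{proof}

\subsection{Towers that are not normal}
We now allow any $U$.

\begin{lemma}\label{general}
$\dist(\Lambda_{n,k},A_k)\to0$ for every $k$.
\end{lemma}
\begin{proof}
Mark the objects attached to the trivial subgroup with a tilde, and put
$S=\eug_0\cap\euu$. By \cite{SW}, the projection $\eug_0\to T$ comes from a
homomorphism $\varphi:\tilde\caG\to\caG$. The logarithm presents the group of
points of either formal group as an extension of its Lie algebra $C$ by its
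torsion. Hence the power series $\varphi$ maps the open unit disc onto itself,
and its zeros are simple and form the group $S\otimes\bQ_p/\bZ_p$. By
surjectivity, the valuations of its coefficients have infimum $0$. So its
Newton polygon shows that $v(\varphi'(0))$ is the sum of the valuations of its
nonzero zeros.

For $i\geq k$ let $\caG_i$ be the quotient of $\tilde\caG$ by the finite flat
subgroup with points $S/p^iS\subset\tilde\caG[p^i]$. It has the coordinate
$z_i=\prod_{x\in S/p^iS}(\tilde z+_{\tilde\caG}x)$, as in \cite{Lubin}. Write
$z=\varphi(\tilde z)=\varphi_i(z_i)$, and put $\beta_i=v(\varphi_i'(0))$. By the
last paragraph, $\beta_i\to0$. The image of $\tilde\caG[p^k](C)$ in $\caG_i$
is $\Gamma_k$, and on it $v(z_i)$ has a positive lower bound independent of
$i$. For large $i$ we therefore have $v(z(\gamma))=v(z_i(\gamma))+\beta_i$ on
$\Gamma_k$. So the lattice $\euO_C[z_i]\subset\Map(\Gamma_k,C)$ contains $A_k$,
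and their volumes differ by $N(N-1)\beta_i/2$. By \eqref{dist},
$\euO_C[z_i]\to A_k$.

Fix $i$, and let $x\in\euO_{K_{n+k}}$. The function that $x$ defines in
$\tilde\Lambda_{n+k-i,i}$ is invariant under $S/p^iS$. By Lemma \ref{normal} it
lies in $p^{-o(1)}\tilde A_i$, uniformly in $x$. The invariants in $\tilde A_i$
form the coordinate ring of a finite subgroup of $\caG_i$, so they are
generated by $z_i$. Restricting to the $p^k$-torsion gives
$\Lambda_{n,k}\subseteq p^{-o(1)}\euO_C[z_i]$. As $i$ is arbitrary,
\begin{equation}\label{half}
\Lambda_{n,k}\subseteq p^{-o(1)}A_k\qquad\mbox{for every }k.
\end{equation}

By \eqref{dist}, \eqref{vol} and \eqref{volA}, it remains to show that
$\limsup v(\euD_{K_{n+k}/K_n})\leq k$. Again fix $i\geq k$. Let $\varpi$ be a
prime element of $K_{n+k}$, and let $u=f_\varpi-\varpi\in\Lambda_{n+k-i,i}$. By
\eqref{half} for $i$, we have $u=\sum_{j\geq1}a_jz^j$ on $\Gamma_i$, with
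$v(a_j)\geq-o(1)$. Put $\beta=v(a_1)$. If $\beta\geq0$, then since
$v(z(\gamma))\leq1$,
$$v(u(\gamma))\geq(1+\min(\beta,1))\,v(z(\gamma))-o(1)\qquad
(0\neq\gamma\in\Gamma_i).$$
Sum over $\gamma$. By \eqref{vol} and Lemma \ref{ram}(a), the left side sums
to at most $i+c_0$, where $c_0\geq0$ does not depend on $i$. Hence
$\min(\beta,1)\leq(c_0+1)/i$ for large $n$, and this is trivially true if
$\beta<0$. If $i$ was chosen large enough, the term $a_1z$ therefore dominates
the others on the subgroup $\Gamma_k$ of $\Gamma_i$. It follows that
$$v(\euD_{K_{n+k}/K_n})=k+(N-1)\beta\leq k+N(c_0+1)/i$$
for large $n$. Now let $i\to\infty$.
\end{proof}

\subsection{The rate of convergence}
For a function $f$ on $\Gamma_{k+1}$, let $\Nm f$ be the function on $\Gamma_k$
obtained by multiplying the values of $f$ along the fibres of the projection.
For a lattice $R$, let $v_R(f)$ be the largest $r$ with $f\in p^rR$.

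\begin{lemma}\label{norm}
There is an $\epsilon\in(0,1]$, independent of $n$, with the following
property. Let $(R,R_1,R_2)$ be either
$(\Lambda_{n,k+1},\Lambda_{n+1,k},\Lambda_{n,k})$ or $(A_{k+1},A_k,A_k)$, and let
$f\in R$. Then
\begin{enumerate}
\item[(a)] $\Nm f\in R_2$, and $\Nm f\equiv f^q\bmod p^\epsilon R$;
\item[(b)] if $v_{R_1}(\iota^*f)<\epsilon/q$, then
$v_{R_2}(\Nm f)=q\,v_{R_1}(\iota^*f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $R$ is free of rank $q$ over $R_2$, and $\Nm$ is the norm. In the
second case $\Nm f$ is the product of the translates of $f$ by the points of
$\caG[p]$. Each translate is congruent to $f$ modulo a fixed positive power of
$p$. In the first case, Lemma \ref{ram}(b) shows that an Eisenstein polynomial
for $K_{n+k+1}/K_{n+k}$ has the form $X^q-a$ modulo an element of $K_n$ whose
valuation is bounded below by a positive constant. For an algebra defined by
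$X^q-a$ over a ring of characteristic $p$, the norm is the $q$th power. This
proves (a).

Write $R=\euO_C[w]$, with $w=u$ or $w=z$. After shrinking $\epsilon$, all values
of $w$ have valuation at least $\epsilon$. So $w^{qN}\in p^\epsilon R$ and
$(\iota^*w)^N\in p^\epsilon R_1$. If $f=\sum_{j<qN}a_jw^j$, then
$$\iota^*f\equiv\sum_{j<N}a_j(\iota^*w)^j\bmod p^\epsilon R_1,\qquad
\Nm f\equiv\sum_{j<N}a_j^qw^{qj}\bmod p^\epsilon R.$$
The powers shown are parts of bases of $R_1$ and $R$. By \eqref{subquot},
$v_{R_2}$ is the restriction of $v_R$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta_n=\dist(\Lambda_{n,k},A_k)$. By Lemma \ref{general}, for large $n$
there is a $b\in C$ with
$\dist(\Lambda_{n,k+1},A_{k+1})\leq v(b)<\epsilon/q$. Suppose that
$f\in\Lambda_{n,k+1}$ and $v_{A_k}(\iota^*f)=-r<0$. Lemma \ref{norm}(b),
applied to $bf\in A_{k+1}$, gives $v_{A_k}(\Nm f)=-qr$. Since
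$\Nm f\in\Lambda_{n,k}$, we get $qr\leq\delta_n$. By \eqref{subquot}, this shows
that $p^{\delta_n/q}\Lambda_{n+1,k}\subseteq A_k$. The same argument with the two
triples exchanged shows that $p^{\delta_n/q}A_k\subseteq\Lambda_{n+1,k}$. So
$\delta_{n+1}\leq\delta_n/q$. As $v(\pi_{K_{n+1}})=v(\pi_{K_n})/q$, the ratio
$\delta_n/v(\pi_{K_n})$ is bounded.
\end{proof}

\section{Hopf-Galois module structure}

In this section $F=K_n$, $E=K_{n+k}$ and $\pi=\pi_F$.

\subsection{Hopf-Galois structure}
The group $\Gal(L_n/F)=UG_n/G_n$ acts on $\Gamma_k$ through the adjoint action.
Letting it act on coefficients as well, put
$$\caH_n=L_n[\Gamma_k]^{\Gal(L_n/F)}.$$
By \eqref{layer}, $L_n\otimes_FE$ is Galois over $L_n$ with group $\Gamma_k$. So
by descent $E/F$ is $\caH_n$-Galois. This is the almost classically Galois
structure of Greither and Pareigis \cite{GP}. If $U$ is normal, then it acts
trivially on $T$, and $\caH_n=F[\Gal(E/F)]$. If $d=k=1$, it is the structure
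studied in \cite{Elder}. In every case $C\otimes_F\caH_n=C[\Gamma_k]$, acting on
$C\otimes_FE=\Map(\Gamma_k,C)$ by translation. Write $\euA_n(h)$ for the
associated order of $\euP_E^h$ in $\caH_n$. Only $h$ modulo $N$ matters, so we
take $0\leq h<N$.

\subsection{Associated orders \& normal bases}
Let $\euH_k\subset C[\Gamma_k]$ be the Hopf order dual to $A_k$.

\begin{theorem}\label{bounded}
For every $k\geq1$ there is an integer $c$ such that, for all large $n$ and all
$h$,
\begin{enumerate}
\item[(a)] $\pi^c\euH_k\subseteq\euO_C\otimes_{\euO_F}\euA_n(h)
\subseteq\pi^{-c}\euH_k$;
\item[(b)] there is a $\nu\in\euP_E^h$ such that $\euP_E^h/\euA_n(h)\nu$ has
length at most $c$ over $\euO_F$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main}, $\euO_C\otimes\euP_E^h$ is at distance $O(v(\pi))$ from
$A_k$. A finite free Hopf algebra over a local ring is free of rank one over its
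dual \cite[\S3]{Childs}. So $A_k=\euH_kf$ for some $f$, and $\euH_k$ is the
associated order of $A_k$. By flatness, $\euO_C\otimes\euA_n(h)$ is the
associated order of $\euO_C\otimes\euP_E^h$. Lattices at distance $r$ have
associated orders at distance at most $2r$. This proves (a).

Choose $\euO_F$-bases of $\euA_n(h)$ and $\euP_E^h$. Let $\Phi(\nu)$ be the
determinant of the map $\xi\mapsto\xi\nu$. It is a form of degree $N$ over
$\euO_F$ in the $N$ coordinates of $\nu$, and $v_F(\Phi(\nu))$ is the length in
(b). For a bounded $j$, $\pi^jf$ lies in $\euO_C\otimes\euP_E^h$. By (a),
$v(\Phi(\pi^jf))=O(v(\pi))$. So some coefficient of $\Phi$ has bounded valuation
$v_F$. Lagrange interpolation expresses the coefficients of $\Phi$ in terms of
its values on $\{1,\pi,\ldots,\pi^N\}^N$. The denominators that occur have
valuation $v_F$ bounded in terms of $N$. Hence one of these values has bounded
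valuation.
\end{proof}

\begin{remark}\label{notfree}
The quotient in (b) cannot always be made zero. Take $p=7$,
$K=\bQ_7(\sqrt[3]{\zeta_1-1})$ and the cyclotomic tower. The ramification number
of $K(\zeta_{n+1})/K(\zeta_n)$ is $3(7^n-1)$, which is $3$ less than the maximum
possible. Its residue modulo $7$ is $4$, which does not divide $6$. By
\cite{BF}, the valuation ring is not free in any of these layers.
\end{remark}

\begin{remark}\label{unbounded}
For general extensions the length in (b) is not bounded in terms of the degree.
Let $p$ be odd, let $b>0$ be prime to $p$, and let $F$ be a $p$-adic field with
$v_F(p)$ very large in terms of $b$. Write $\sim$ for equality up to an error
whose valuation $v_F$ tends to infinity with $v_F(p)$. Let $E=F(x,y)$, where
$$x^p-x=\pi^{-b},\qquad y^p-y=\pi^{-2b}.$$
By \cite{MW}, $F(x)/F$ is cyclic with ramification number $b$, and has a
generator $\sigma$ with $\sigma x\sim x+1$. The same holds for $y$, with $2b$ in
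place of $b$. The element $w=y-x^2$ satisfies $w^p-w\sim-2\pi^{-b}x$, so
$v_F(w)=-b(p+1)/p^2$. Thus $E/F$ is totally ramified of degree $p^2$.

Suppose that $\pi^c\euO_E\subseteq\euA(0)\nu$ with $\nu\in\euO_E$. The operator
$\pi^{-\lfloor b/p\rfloor}(\sigma-1)$ preserves every ideal of $F(x)$. Taking
traces to $F(x)$, we see that $\pi^{c-\lfloor b/p\rfloor}(\sigma-1)$ is the
restriction of some $\xi\in\euA(0)$. The coefficients of $\xi$ lie in
$\euD_{E/F}^{-1}$, so they are bounded in terms of $b$. Hence $\xi^2y\sim0$ and
$\xi^2w\sim-2\pi^{2c-2\lfloor b/p\rfloor}$. But $v_F(\xi^2w)>v_F(w)-1$.
Therefore $2c>b(p-1)/p^2-3$.
\end{remark}

\subsection{The inseparable limit}
By Lemma \ref{ram}(b), the norm $\euO_{K_{n+1}}\to\euO_{K_n}$ agrees with the
$q$th power modulo a fixed positive power of $p$. For fixed $m$ and large $n$,
it therefore induces a ring isomorphism
$\euO_{K_{n+1}}/\euP_{K_{n+1}}^m\to\euO_{K_n}/\euP_{K_n}^m$. These isomorphisms
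identify the quotients with $\euO_\bfE/\euP_\bfE^m$, where
$\bfE\cong\kappa((t))$ is the field of norms of the tower \cite{Win}. Let $\bfF$
be the field of $N$th powers in $\bfE$. Then $\bfE/\bfF$ is purely inseparable
of degree $N$.

Choose norm-compatible prime elements of the $K_n$, corresponding to $t$, and
write $\pi$ also for $t^N$. For large $n$, the image of $\euO_F$ in
$\euO_E/\pi^m$ is the ring of $N$th powers. So for each $m$ and all large $n$ we
have an identification of pairs of rings
\begin{equation}\label{truncate}
(\euO_E/\pi^m,\ \euO_F/\pi^m)=(\euO_\bfE/\pi^m,\ \euO_\bfF/\pi^m).
\end{equation}

\begin{theorem}\label{stable}
For every $k\geq1$ there is a commutative and cocommutative $\bfF$-Hopf algebra
$\caH_\infty$, making $\bfE/\bfF$ Hopf-Galois, with the following property. Let
$\euA_\infty(h)$ be the associated order of $\euP_\bfE^h$ in $\caH_\infty$. For
each $m$, all large $n$ and all $h$, the identification of
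$\euP_E^h/\pi^m\euP_E^h$ with $\euP_\bfE^h/\pi^m\euP_\bfE^h$ carries
$\euA_n(h)/\pi^m$ onto $\euA_\infty(h)/\pi^m$.

In particular, for all large $n$, $\euP_E^h$ is free over $\euA_n(h)$ if and only
if $\euP_\bfE^h$ is free over $\euA_\infty(h)$. The two modules have the same
minimal number of generators, and the same least length of a quotient by a free
submodule.
\end{theorem}
\begin{proof}
Pair $\End_F(E)$ with $E\otimes_FE$ by
$\langle\xi,a\otimes x\rangle=a\,\xi(x)$. This pairing is perfect over $E$, and
$E\otimes_F\caH_n=\End_F(E)$. So the dual of $\caH_n$ is an $F$-subalgebra
$B\subset E\otimes_FE$, and
\begin{equation}\label{recover}
\caH_n=\{\xi\in\End_F(E):\langle\xi,B\rangle\subseteq F\}.
\end{equation}
As functions, the elements of $B$ are the $\Gal(L_n/F)$-equivariant maps
$\Gamma_k\to L_n$. Put
$$\euB_{n,k}=B\cap\Lambda_{n,k}=B\cap(\euO_E\otimes_{\euO_F}\euO_E).$$
This is a subalgebra of $\euO_E\otimes\euO_E$, and a direct summand of rank $N$
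over $\euO_F$. By Theorems \ref{main} and \ref{bounded}(a), the lattice in $B$
dual to $\euA_n(0)$ has an $\euO_C$-span at distance $O(v(\pi))$ from
$\Lambda_{n,k}$. Hence, for a constant $c$,
\begin{equation}\label{nondeg}
\pi^c(\euO_E\otimes\euO_E)\subseteq(\euO_E\otimes1)\,\euB_{n,k}.
\end{equation}

We claim that, for each $m$, the image of $\euB_{n,k}$ in
$(\euO_\bfE\otimes_{\euO_\bfF}\euO_\bfE)/\pi^m$ is independent of $n$ for large
$n$. Let $f=\sum a_i\otimes x_i$ lie in $\euB_{n,k+1}$. Restriction and norm
preserve equivariance, so $\iota^*f\in\euB_{n+1,k}$ and $\Nm f\in\euB_{n,k}$. By
Lemma \ref{norm}(a),
$$\Nm f\equiv\sum a_i^q\otimes x_i^q\bmod\pi^m$$
for large $n$. The transition maps are $q$th powers, so this says that
$\iota^*f$ and $\Nm f$ have the same image under \eqref{truncate}. Apply
\eqref{nondeg} for $k+1$, together with \eqref{subquot} and faithful flatness.
It follows that the $\euO_{K_{n+1}}$-span of $\iota^*\euB_{n,k+1}$ contains
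$\pi_{K_{n+1}}^{c'}\euB_{n+1,k}$ for a constant $c'$. So the image of
$\euB_{n,k}$ modulo $\pi^m$ contains $\pi^{c'}$ times the image of
$\euB_{n+1,k}$. Both images are direct summands of rank $N$, so they agree modulo
$\pi^{m-c'}$. As $m$ is arbitrary, the claim follows.

Say that a sequence $a_n\in K_n$ converges to $a\in\bfF$ if, after multiplication
by a fixed power of $\pi$, the terms are integral and agree with $a$ under
\eqref{truncate} for each $m$ and all large $n$. Such limits respect sums and
products, and inverses when the limit is nonzero. We apply this notion to tensors
and endomorphisms by using the bases of powers of the chosen prime elements.

By the claim, $\euB_{n,k}$ has bases that converge to a basis of a subalgebra
$\euB_\infty\subset\euO_\bfE\otimes\euO_\bfE$. By \eqref{nondeg}, the limit is an
$\bfE$-basis of $\bfE\otimes_\bfF\bfE$. By \eqref{recover} and Cramer's rule, the
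dual bases of $\caH_n$ converge to an $\bfE$-basis of $\End_\bfF(\bfE)$. Let
$\caH_\infty$ be its $\bfF$-span. The structure constants for multiplication in
$\caH_n$ converge. So do those for comultiplication, which are the structure
constants of $\euB_{n,k}$. So do the unit and counit, and the antipode, which is
the $(p^k-1)$st convolution power of the identity. The identities that make
$\caH_n$ a commutative and cocommutative Hopf algebra, and $E$ an
$\caH_n$-module algebra, are polynomial in these data. They therefore hold in the
limit. Thus $\bfE/\bfF$ is $\caH_\infty$-Galois.

The order $\euA_n(h)=\caH_n\cap\End_{\euO_F}(\euP_E^h)$ is a direct summand of
$\End_{\euO_F}(\euP_E^h)$. Modulo $\pi^m$ it is determined by the normalized
Pl\"ucker coordinates of $\caH_n$ modulo $\pi^m$, and these converge to those of
$\caH_\infty$. This proves the first assertion.

By Nakayama's lemma, the number of generators is determined modulo $\pi$, and
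freeness means that this number is $1$. By Theorem \ref{bounded}(b) the least
length is at most $c$, so it is determined modulo $\pi^{c+1}$.
\end{proof}

\section{Concluding remarks}

In the theorems of Taylor and Childs-Moss a one-dimensional formal group is part
of the data. Theorem \ref{main} shows that every $p$-adic Lie tower carries such
a group, defined over $\euO_C$, and Theorem \ref{bounded} shows that it controls
the module structure of the high layers up to a bounded error. Theorem
\ref{stable} places that error in an inseparable extension. In degree $p$ this is
the atypical extension $x^p=\pi$ that is set aside in \cite{Elder}. So the
Hopf-Galois module theory of inseparable extensions, begun in \cite[\S5]{BCE} and
\cite{Koch}, also bears on classical Galois modules in characteristic $0$.

Two things are not done here. Our constants depend on $k$ and are not explicit,
whereas Taylor's theorem holds for all $k\leq n$. Also, we have not given a
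numerical criterion for freeness over $\euA_\infty(h)$. When $\caH_\infty$ admits
a scaffold of high enough precision, \cite[Theorem 3.1]{BCE} provides one, and by
Theorem \ref{stable} it then applies to all high layers of the tower.

\begin{thebibliography}{DDMS99}

\bibitem[Ax70]{Ax}
J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action},
J. Algebra \textbf{15} (1970), 417--428.

\bibitem[BCE18]{BCE}
N.~P. Byott, L.~N. Childs, and G.~G. Elder, \emph{Scaffolds and generalized
integral Galois module structure}, Ann. Inst. Fourier \textbf{68} (2018),
965--1010.

\bibitem[BF72]{BF}
F.~Bertrandias and M.-J. Ferton, \emph{Sur l'anneau des entiers d'une extension
cyclique de degr\'e premier d'un corps local}, C. R. Acad. Sci. Paris S\'er. A-B
\textbf{274} (1972), A1330--A1333.

\bibitem[BLP25]{BLP}
M.~V. Bondarko, K.~S. Ladny, and K.~I. Pimenov, \emph{Bases of associated Galois
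modules in general wildly ramified extensions and in elementary abelian
extensions of degree $p^2$}, arXiv:2511.20634.

\bibitem[Bon00]{Bon00}
M.~V. Bondarko, \emph{Local Leopoldt's problem for rings of integers in abelian
$p$-extensions of complete discrete valuation fields}, Doc. Math. \textbf{5}
(2000), 657--693.

\bibitem[Bon02]{Bon02}
M.~V. Bondarko, \emph{Local Leopoldt's problem for ideals in totally ramified
$p$-extensions of complete discrete valuation fields}, Algebraic number theory
and algebraic geometry, Contemp. Math., vol.~300, Amer. Math. Soc., 2002,
pp.~27--57.

\bibitem[Byo97]{Byott}
N.~P. Byott, \emph{Associated orders of certain extensions arising from
Lubin-Tate formal groups}, J. Th\'eor. Nombres Bordeaux \textbf{9} (1997),
449--462.

\bibitem[CC98]{CC}
F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques
surconvergentes}, Invent. Math. \textbf{133} (1998), 581--611.

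\bibitem[Chi00]{Childs}
L.~N. Childs, \emph{Taming wild extensions: Hopf algebras and local Galois module
theory}, Math. Surveys Monogr., vol.~80, Amer. Math. Soc., 2000.

\bibitem[CL95]{CL}
S.-P. Chan and C.-H. Lim, \emph{The associated orders of rings of integers in
Lubin-Tate division fields over the $p$-adic number field}, Illinois J. Math.
\textbf{39} (1995), 30--38.

\bibitem[CM94]{CM}
L.~N. Childs and D.~J. Moss, \emph{Hopf algebras and local Galois module theory},
Advances in Hopf algebras, Lecture Notes in Pure and Appl. Math., vol.~158,
Dekker, 1994, pp.~1--24.

\bibitem[DDMS99]{DDMS}
J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann, and D.~Segal, \emph{Analytic pro-$p$
groups}, second ed., Cambridge University Press, 1999.

\bibitem[Eld18]{Elder}
G.~G. Elder, \emph{Ramified extensions of degree $p$ and their Hopf-Galois module
structure}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 19--40;
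arXiv:1511.05503.

\bibitem[Fon82]{Fontaine}
J.-M. Fontaine, \emph{Formes diff\'erentielles et modules de Tate des
vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. \textbf{65}
(1982), 379--409.

\bibitem[GM26]{Gil}
D.~Gil-Mu\~noz, \emph{The module structure of ideals in degree $p$ extensions of
$p$-adic fields}, arXiv:2611.02301.

\bibitem[GP87]{GP}
C.~Greither and B.~Pareigis, \emph{Hopf Galois theory for separable field
extensions}, J. Algebra \textbf{106} (1987), 239--258.

\bibitem[Kea20]{Keating}
K.~Keating, \emph{Galois scaffolds and semistable extensions}, J. Number Theory
\textbf{207} (2020), 110--121.

\bibitem[Koc14]{Koch}
A.~Koch, \emph{Scaffolds and integral Hopf Galois module structure on purely
inseparable extensions}, arXiv:1405.7608.

\bibitem[LB10]{LeB}
J.~Le Borgne, \emph{Optimisation du th\'eor\`eme d'Ax-Sen-Tate et application \`a
un calcul de cohomologie galoisienne $p$-adique}, Ann. Inst. Fourier \textbf{60}
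(2010), 1105--1123.

\bibitem[Leo59]{Leo}
H.-W. Leopoldt, \emph{\"Uber die Hauptordnung der ganzen Elemente eines abelschen
Zahlk\"orpers}, J. Reine Angew. Math. \textbf{201} (1959), 119--149.

\bibitem[Lub67]{Lubin}
J.~Lubin, \emph{Finite subgroups and isogenies of one-parameter formal Lie
groups}, Ann. of Math. (2) \textbf{85} (1967), 296--302.

\bibitem[MW56]{MW}
R.~E. MacKenzie and G.~Whaples, \emph{Artin-Schreier equations in characteristic
zero}, Amer. J. Math. \textbf{78} (1956), 473--485.

\bibitem[Sen72]{Sen72}
S.~Sen, \emph{Ramification in $p$-adic Lie extensions}, Invent. Math.
\textbf{17} (1972), 44--50.

\bibitem[Sen80]{Sen80}
S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations},
Invent. Math. \textbf{62} (1980), 89--116.

\bibitem[Ser79]{Serre}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67,
Springer, 1979.

\bibitem[SW13]{SW}
P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J.
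Math. \textbf{1} (2013), 145--237.

\bibitem[Tat67]{Tate}
J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen,
1966), Springer, 1967, pp.~158--183.

\bibitem[Tay85]{Taylor}
M.~J. Taylor, \emph{Formal groups and the Galois module structure of local rings
of integers}, J. Reine Angew. Math. \textbf{358} (1985), 97--103.

\bibitem[Win83]{Win}
J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de
corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983),
59--89.

\end{thebibliography}
\end{document}
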